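\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathcal F}
\newcommand{\dg}{d_{\mathfrak g}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The Kirwan theorems on Riemannian foliations]{An elementary proof of the Kirwan theorems for Lie algebra actions on Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Wang extended the Kirwan surjectivity and injectivity theorems to Hamiltonian transverse actions of abelian Lie algebras on Riemannian foliations. We give a short proof from first principles. Both theorems are cases of one statement: a solution of $\dg\sigma=\alpha$ on a sublevel set can be continued, up to an exact form, to the whole manifold. The proof uses no Molino theory, handle attachment, Thom isomorphism, Euler class or reduction in stages, and it gives surjectivity for every proper moment map. We also prove the foliated Morse--Bott lemma and the handle presentation theorem directly.
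\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a torus $T$ act on a compact symplectic manifold $M$ with moment map $\mu$. By two theorems of Kirwan \cite{Kir84}, the ring $H_T(M)$ maps onto $H_T(\mu^{-1}(0))$ when $0$ is a regular value, and embeds in $H_T(M^T)$. For the leaf space of a foliation, the corresponding ring is the equivariant basic cohomology of Goertsches and T\"oben \cite{GT18}. Casselmann \cite{Ca17} carried Kirwan's theorems over to $K$-contact manifolds. Lin and Yang \cite{LY23} deduced injectivity from formality and localization theorems, assuming the transverse hard Lefschetz property. The general case is due to Lin and Wang \cite{LW24}, and we know of no other proof in that generality.

In this paper we reprove the five main results of \cite{LW24}. Let $(M,\F)$ be a Riemannian foliation, not necessarily complete, with a transverse isometric action of a finite-dimensional Lie algebra $\g$. \emph{Invariant} will mean basic and $\g$-invariant, and \emph{equivariant} will mean foliate and $\g$-equivariant. In the first three results $f$ is a proper invariant Morse--Bott function. We write $M^{\le a}$ and $M^{<a}$ for sublevel sets, and $E(r)$ for the open disk bundle of radius $r$ in a vector bundle $E$.

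\begin{lemma}[\textbf{Foliated Morse--Bott Lemma}]\label{MB}
Let $X$ be a compact nondegenerate critical submanifold with $f(X)=0$. The positive and negative eigenspaces of the Hessian split $NX$ orthogonally into invariant subbundles $N^+X$ and $N^-X$. There are an equivariant tubular neighborhood $\phi:NX\to M$ and, for some $r>0$, an equivariant, fiberwise, origin preserving open embedding $\theta:NX(r)\to NX$ such that $f(\phi\theta(x,y))=|x|^2-|y|^2$, where $x\in N^+X$ and $y\in N^-X$.
\end{lemma}

\begin{theorem}\label{regular}
If $[a,b]$ contains no critical value, then an equivariant diffeomorphism of $M$ carries $M^{\le b}$ onto $M^{\le a}$.
\end{theorem}

\begin{theorem}\label{handle}
Let $0$ be the only critical value in $[-\epsilon,\epsilon]$, and let $X_1,\dots,X_s$ be the components of $\Crit(f)\cap f^{-1}(0)$. Then $M^{\le\epsilon}$ is equivariantly diffeomorphic to an invariant submanifold with boundary $\tilde M\subset M$ that arises from $M^{\le-\epsilon}$ by attaching basic handles of types $(N^+X_i,N^-X_i)$.
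\end{theorem}

For the two principal results, let $\g$ be abelian, let $\F$ be transversely symplectic as well, and let the action be Hamiltonian with moment map $\mu:M\to\g^*$. Write $M^\xi$ for the zero set of the transverse vector field of $\xi\in\g$, and $M^\g$ for the intersection of these sets.

\begin{theorem}[\textbf{Kirwan Surjectivity}]\label{surj}
If $\mu$ is proper (for instance, if $M$ is compact) and $0$ is a regular value, then the restriction $H_\g(M,\F)\to H_\g(\mu^{-1}(0),\F)$ is surjective.
\end{theorem}

\begin{theorem}[\textbf{Kirwan Injectivity}]\label{inj}
If $\mu^\xi=\langle\mu,\xi\rangle$ is proper and bounded below, then the restriction $H_\g(M,\F)\to H_\g(M^\xi,\F)$ is injective. In particular, if also $M^\xi=M^\g$, then $H_\g(M,\F)$ embeds in $H_\g(M^\g,\F)$.
\end{theorem}

These statements correspond to Lemma 5.6 and Theorems 5.8, 5.12, 8.9 and 8.10 of \cite{LW24}. There, surjectivity is proved for compact $M$, and the regularity of $\pm\epsilon$ in Theorem \ref{handle} is implicit. The versions without a symplectic form, \cite[Theorems 6.6 and 6.7]{LW24}, are contained in Corollary \ref{abstract} below.

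Lin and Wang first transfer the Morse--Bott lemma from the Molino manifold and attach handles. To obtain exact sequences of pairs, they extend forms across boundaries and apply the transverse averaging operator of \cite{L26}. They compute the relative terms by the foliated Thom isomorphism \cite{LS21}, and split the sequences using the Euler class \cite{LS18}. For surjectivity they then choose a generic flag in $\g$ and reduce in stages, following \cite{BL10}.

We keep only the Morse lemma, which we obtain from an explicit formula. The obstruction to passing a critical level lives on a sphere bundle on which some $\xi\in\g$ is vertical and has no zeros. There a closed form is cohomologous to one killed by $\iota(\xi)$. Such a form has no component of top degree along the spheres. Since spheres have no other cohomology of positive degree, its class comes from the base (Proposition \ref{sphere}). With a cutoff function and a gradient flow, this lets us continue solutions of $\dg\sigma=\alpha$ through the \emph{open} sublevel sets (Theorem \ref{continuation}). Surjectivity is the case $\alpha=0$, applied once to $|\mu|^2$. Injectivity is the case where one starts from the empty set. Only textbook differential geometry is quoted, and Theorems \ref{regular} and \ref{handle} are not needed for the Kirwan theorems.

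The individual devices are classical; our contribution is to combine them so that no global structure theory of foliations is required. For torus actions on manifolds, Proposition \ref{sphere} is the Atiyah--Bott lemma \cite[\S13]{AB83} read through the Gysin sequence. Its proof here joins H.~Cartan's treatment of locally free actions \cite{C51}, the averaging argument of \cite{CE48}, and the filtration argument behind the Leray spectral sequence. The square root in the Morse lemma and the shape of the handle are due to Palais \cite{Pa63}, and their equivariant use to Wasserman \cite{W69}. The function $|\mu|^2$ and its critical sets come from \cite{Kir84}, and Definition \ref{admissible} is a variant of Kirwan's minimal degeneracy (see also \cite{HK14}). The continuation argument is modeled on the non-characteristic deformation lemma \cite[\S2.7]{KS90}.

Section \ref{review} collects the local geometry. Section \ref{cohomology} treats sphere bundles. Section \ref{morse} proves the three Morse-theoretic results. Section \ref{applications} proves the continuation theorem, and Section \ref{hamiltonian} applies it to moment maps.

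\section{Review of Riemannian foliations and transverse actions}\label{review}

Every foliation chart $O$ submerses onto its space of plaques $\bar O$, which we call a \textbf{local quotient}. Our standing hypothesis says that each $\bar O$ is a Riemannian manifold on which $\g$ acts by Killing fields, and that the transition maps between local quotients are $\g$-equivariant local isometries. A basic form is a compatible family of forms on the local quotients. A map is equivariant when it locally covers a $\g$-equivariant map of local quotients. An embedded submanifold $Y$ is \textbf{invariant} when it is locally the preimage of a submanifold $\bar Y\subset\bar O$ to which $\g$ is tangent. Its components may have different dimensions.

We call an object \textbf{canonical} if it is built on the local quotients from the metric and from invariant data, without choices. Such an object is preserved by the transition maps, so it is globally defined and basic. It is also preserved by the local flows of $\g$, so it is $\g$-invariant.

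Fix a bundle-like metric on $M$, that is, one making every $O\to\bar O$ a Riemannian submersion \cite[\S3.2]{Mo88}. For an invariant submanifold $Y$, the normal bundle $NY=TY^\perp$ is locally the pullback of $N\bar Y$. It is therefore a foliated manifold with a transverse $\g$-action, whose local quotients are the bundles $N\bar Y$.

\begin{lemma}\label{geometry}
\begin{itemize}
\item[a)] If $f$ and $\lambda$ are invariant functions and $\lambda$ has compact support, then the flow of $\lambda\nabla f$ is equivariant.
\item[b)] If $Y$ is an invariant submanifold, then $\exp$ maps a disk bundle in $NY$, of variable radius, equivariantly and diffeomorphically onto an open neighborhood of $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The field is complete. It projects to the field $\lambda\nabla f$ on $\bar O$, which is canonical and hence commutes with $\g$.

b) Apart from equivariance, this is the tubular neighborhood theorem. A Riemannian submersion maps geodesics that start orthogonally to a fiber to geodesics \cite{ON67}. So near the zero section $\exp$ covers the normal exponential map of $\bar Y$, which is canonical.
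\end{proof}

At a zero $p$ of $\xi\in\g$ in a local quotient, let $L_p$ be the derivative of the vector field $\xi$. It is a skew-symmetric operator on $T_p\bar O$.

\begin{lemma}\label{fixed}
Let $\g$ be abelian and $\xi\in\g$.
\begin{itemize}
\item[a)] $M^\xi$ is a closed invariant submanifold, with tangent space $\ker L_p$ in a local quotient. On $NM^\xi$ the field $\xi$ is vertical and vanishes only on the zero section.
\item[b)] The differential of any invariant function $f$ vanishes on $NM^\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
In normal coordinates at $p$, the Killing field $\xi$ is the linear field $L_p$. Its zero set is thus a submanifold with tangent space $\ker L_p$ and normal space $\operatorname{im}L_p$. On the normal space $\xi$ acts by $L_p$, which is invertible there. The flows of $\g$ preserve $\xi$, and hence its zero set. Finally, differentiating $df(\xi)=0$ at $p$ gives $df_p\circ L_p=0$.
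\end{proof}

\section{Equivariant basic cohomology and sphere bundles}\label{cohomology}

In this section $\g$ is abelian, with a basis $\xi_1,\dots,\xi_n$ and dual basis $u_1,\dots,u_n$. For a foliated manifold $U$ with a transverse action, $H_\g(U)=H_\g(U,\F)$ is the cohomology of
\[
\Omega_\g(U)=\R[u_1,\dots,u_n]\otimes\{\text{invariant forms on }U\},\qquad \dg=d-\sum_i u_i\,\iota(\xi_i).
\]
This complex does not depend on the basis. We give $u_i$ degree $2$ and consider only homogeneous elements, so compatible elements on any family of open sets glue.

Let $\varphi_t:U\to U'$, $0\le t\le1$, be a smooth family of equivariant maps. Then $\varphi:[0,1]\times U\to U'$ is equivariant, where the leaves lie in the slices $\{t\}\times U$. Hence $K\alpha=\int_0^1\iota(\partial_t)\varphi^*\alpha\,dt$ takes invariant forms to invariant forms and anticommutes with each $\iota(\xi_i)$. The usual homotopy formula gives
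\begin{equation}\label{homotopy}
\varphi_1^*-\varphi_0^*=\dg K+K\dg.
\end{equation}

\begin{lemma}\label{primitive}
Let $0<j<m$. There is a linear map $P:\Omega^j(S^m)\to\Omega^{j-1}(S^m)$ that commutes with $O(m+1)$, takes smooth families to smooth families, and satisfies $dP\nu=\nu$ for closed $\nu$.
\end{lemma}

\begin{proof}
Off the null set $\det(k+1)=0$, every $k\in SO(m+1)$ has a principal logarithm. This is a skew matrix of operator norm less than $\pi$, which we view as a vector field on $S^m$. Using normalized Haar measure, put
\[
P\nu=-\int_{SO(m+1)}\int_0^1\bigl(e^{t\log k}\bigr)^*\iota(\log k)\nu\;dt\,dk.
\]
Since $\log k$ is bounded, we may differentiate under the integral, also with respect to parameters. Conjugation by $O(m+1)$ preserves $dk$ and commutes with $\log$, so $P$ commutes with $O(m+1)$. For closed $\nu$, Cartan's formula gives $dP\nu=\nu-\int k^*\nu\,dk$. The last term is rotation invariant, and therefore zero: given orthonormal tangent vectors $e_1,\dots,e_{j+1}$, the rotation reversing just $e_1$ and $e_{j+1}$ changes the sign of its value on $e_1,\dots,e_j$.
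\end{proof}

The next result takes the place of the Thom isomorphism and the Euler class.

\begin{proposition}\label{sphere}
Let $B$ be open in $M^\xi$, let $E\subset NB$ be an invariant subbundle, and let $\pi:S\to B$ be the bundle of spheres of a fixed positive radius in $E$. Then $\pi^*:H_\g(B)\to H_\g(S)$ is surjective.
\end{proposition}

\begin{proof}
We may assume that $B$ is connected and $E\ne0$. By Lemma \ref{fixed}, $\xi$ is tangent to the spheres and has no zeros on them. So the spheres have dimension $m\ge1$, and we may take $\xi_1=\xi$.

We compute on local quotients. The Levi-Civita connection, projected to $E$, splits $TS$ canonically into vertical and horizontal parts. This grades forms by \emph{vertical degree}. In coordinates $z$ on the base, a form of vertical degree $j$ is $\sum_I\nu_I\wedge dz^I$, where $\nu_I$ is a smooth family of $j$-forms on the spheres, extended by zero on horizontal vectors. Applying the exterior derivative of the spheres, or the map $P$, to each $\nu_I$ defines operators $d_v$ and $P$. Both are canonical, the latter by Lemma \ref{primitive}, so they preserve invariant forms. Contractions do not raise the vertical degree. Hence, for $\gamma$ of vertical degree $j$,
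\begin{equation}\label{leading}
\dg\gamma=d_v\gamma+(\text{terms of vertical degree}\le j).
\end{equation}
Let $\alpha\in\Omega_\g(S)$ be closed. We change it by exact forms in two steps.

\emph{Step 1: removing $u_1$.} The $1$-form $\zeta(w)=\langle\xi,w^{\rm vert}\rangle/|\xi|^2$ is invariant, because $\g$ is abelian, and $\zeta(\xi)=1$. Write $\alpha=\sum_{k\le l}u_1^k\alpha_k$ with each $\alpha_k$ free of $u_1$. The coefficient of $u_1^{l+1}$ in $\dg\alpha=0$ gives $\iota(\xi)\alpha_l=0$. So if $l>0$, the form $\alpha+\dg(u_1^{l-1}\zeta\wedge\alpha_l)$ has degree less than $l$ in $u_1$. Repeating this we reach $l=0$, and then $\iota(\xi)\alpha=0$. Now $\iota(\xi)$ lowers the vertical degree by exactly one, and it is injective in the top vertical degree $m$. Hence all components of $\alpha$ have vertical degree less than $m$.

\emph{Step 2: lowering the vertical degree.} Let $\alpha'$ be the component of $\alpha$ of highest vertical degree $j<m$. By \eqref{leading}, $d_v\alpha'=0$. If $j>0$, then $\alpha'=d_vP\alpha'$, so $\alpha-\dg P\alpha'$ involves only vertical degrees less than $j$. Repeating this we reach $j=0$ and $d_v\alpha=0$. The spheres are connected, so $\alpha=\pi^*\eta$. Since $\pi$ is equivariant and $\pi^*$ is injective on forms, $\eta$ is a closed element of $\Omega_\g(B)$.
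\end{proof}

\section{Equivariant Morse theory}\label{morse}

Here $\g$ is arbitrary. We prove the Morse lemma along a submanifold that need not be critical, so that it will also apply to $|\mu|^2$.

\begin{lemma}\label{normalform}
Let $f$ be an invariant function, $Y$ an invariant submanifold, and $C\subset Y$ a compact set. Suppose that $df$ vanishes on $NY$, and that $\Hess_pf$ is nondegenerate on $N_pY$ for $p\in C$. Then, over some open neighborhood $B$ of $C$ in $Y$, the positive and negative eigenspaces of the normal Hessian split $NB$ orthogonally into invariant subbundles $N^\pm B$. Moreover, for some $r>0$ there is an equivariant, fiberwise, origin preserving open embedding $\theta$ of $NB(r)$ into the disk bundle of Lemma \ref{geometry} such that
\begin{equation}\label{form}
f(\exp\theta(p,x,y))=f(p)+|x|^2-|y|^2,\qquad x\in N_p^+B,\ y\in N_p^-B.
\end{equation}
\end{lemma}

\begin{proof}
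Let $f_p$ be the restriction of $f\circ\exp$ to $N_pY$. Taylor's formula gives
\[
f_p(v)=f(p)+\langle A(p,v)v,v\rangle,\qquad A(p,v)=\int_0^1(1-t)\,D^2f_p(tv)\,dt,
\]
where $A(p,v)$ is a symmetric operator on $N_pY$. For $p$ near $C$ the operator $A_p=A(p,0)$ is invertible, so its positive and negative spectral subspaces form smooth subbundles.

For small $v$, the operator $T=A_p^{-1}A(p,v)$ is close to the identity. It is self-adjoint for the bilinear form $\langle A_p\,\cdot,\cdot\rangle$, and so is its square root $R$ given by the binomial series. Thus $\langle A(p,v)v,v\rangle=\langle A_pRv,Rv\rangle$. This equals $|x|^2-|y|^2$, where $x$ and $y$ are the positive and negative components of
\[
\psi(p,v)=|A_p|^{1/2}Rv\in N_pY.
\]
The map $\psi$ is fiberwise, fixes the zero section, and has invertible derivative there. It is therefore a diffeomorphism between neighborhoods of the compact set $C$ in $NY$. Let $\theta$ be its inverse, restricted to a small $NB(r)$. The same formulas define the splitting and $\psi$ on local quotients, where they are canonical. This gives invariance and equivariance.
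\end{proof}

The rest of this section is not used later.

\begin{proof}[Proof of Lemma \ref{MB}]
The set $\Crit(f)$ is locally the preimage of the critical set in $\bar O$, which the flows of $\g$ preserve. By nondegeneracy $X$ is open in $\Crit(f)$, so $X$ is an invariant submanifold. Apply Lemma \ref{normalform} with $C=Y=X$. For small $\delta$, let $\phi$ be $\exp$ composed with a radial diffeomorphism $NX\to NX(\delta)$ that is the identity on $NX(\delta/2)$, and shrink $r$ so that $\theta$ maps into $NX(\delta/2)$. The image of $\phi$ is the set where an invariant bump function of $|v|^2$ is positive, so it is a union of $\g$-orbits of leaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
We use only that $f$ is proper and invariant. Its regular values form an open set; choose a bump function $\rho$ with compact support in this set and $\rho=1$ on $[a,b]$. The flow of $-\rho(f)\nabla f/|\nabla f|^2$ is equivariant and covers the flow of $-\rho(t)\partial_t$ on $\R$. At time $b-a$ the latter maps $(-\infty,b]$ onto $(-\infty,a]$.
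\end{proof}

Put $X=\bigcup X_i$, and let $D^\pm\subset N^\pm X$ be the closed unit disk bundles. As in \cite{LW24}, attaching basic handles means that $\tilde M=M^{\le-\epsilon}\cup H$ for a closed set $H$, and that some homeomorphism $D^+\oplus D^-\to H$ restricts to equivariant diffeomorphisms
\[
D^+\oplus\partial D^-\to H\cap\partial M^{\le-\epsilon},\qquad D^+\oplus\mathring D^-\to\tilde M\setminus M^{\le-\epsilon}.
\]

\begin{proof}[Proof of Theorem \ref{handle}]
Use the coordinates $(x,y)\in NX(r)$ of Lemma \ref{MB}. The diffeomorphisms of Theorem \ref{regular} are defined on all of $M$ and carry handles along, so we may decrease $\epsilon$ until $4\epsilon<r^2$. Choose a smooth nonincreasing $\lambda\ge0$ on $[0,\infty)$ that is positive exactly on $[0,\epsilon)$, with $\lambda(0)=3\epsilon/2$. Choose a smooth $\rho\ge0$ equal to $0$ on $(-\infty,-2\epsilon]$ and to $1$ near $[-\epsilon,\infty)$. Put
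\[
F=f-\rho(f)\lambda(|x|^2).
\]
The correction is supported in $\{|x|^2\le\epsilon,\ |y|^2\le3\epsilon\}$, so $F$ extends by $f$ to a proper invariant function on $M$. Where $F\ne f$ we have $F<f<\epsilon$, so $\{F\le\epsilon\}=M^{\le\epsilon}$. At points of the chart with $F\ge-\epsilon$ we have $dF=(1-\lambda')\,d|x|^2-d|y|^2$. This could vanish only on $X$, where $F=-3\epsilon/2$. So $F$ has no critical value in $[-\epsilon,\epsilon]$, and the preceding proof carries $M^{\le\epsilon}$ onto $\tilde M=\{F\le-\epsilon\}$.

Replace $y$ by $w=y/\sqrt{\epsilon+|x|^2}$, so that $f+\epsilon=(\epsilon+|x|^2)(1-|w|^2)$. The function $1-\lambda(t)/(\epsilon+t)$ increases from $-1/2$ to $1$ on $[0,\epsilon]$, with positive derivative on $[0,\epsilon)$. Its inverse $q$ is positive and continuous on $[0,1]$, and smooth on $[0,1)$. In the chart, $M^{\le-\epsilon}$ is $\{|w|\ge1\}$, and
\[
\tilde M\setminus M^{\le-\epsilon}=\{|w|<1,\ |x|^2\le q(|w|^2)\}.
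\]
Hence $(x,w)\mapsto(q(|w|^2)^{1/2}x,\,w)$ is the required map of $D^+\oplus D^-$ onto $H=\{|w|\le1,\ |x|^2\le q(|w|^2)\}$. All the rescalings are by invariant functions, and so are equivariant.
\end{proof}

\section{Applications to equivariant basic cohomology}\label{applications}

From now on $\g$ is abelian.

\begin{definition}\label{admissible}
An invariant function $f$ is \textbf{admissible} if it is proper and bounded below, and $\Crit(f)$ is a disjoint union of nonempty compact sets, called \textbf{pieces}, such that for each piece $C$ there are $\xi\in\g$ and $c\in\R$ with the following properties.
\begin{itemize}
\item[i)] $C\subset M^\xi$, $f=c$ on $C$, and $f>c$ at all other points of $M^\xi$ near $C$.
\item[ii)] $\Hess_pf$ is nondegenerate on $N_pM^\xi$ for every $p\in C$.
\end{itemize}
We allow $\xi=0$, in which case $M^\xi=M$ and ii) is vacuous.
\end{definition}

\begin{lemma}\label{local}
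A piece $C$ at level $c$ has arbitrarily small open neighborhoods $V$ such that
\begin{itemize}
\item[1)] $V\cap\Crit(f)\cap f^{-1}(c)=C$;
\item[2)] some invariant function $\chi$ with compact support in $V$ equals $1$ near $C$;
\item[3)] the restriction $H_\g(V)\to H_\g(V\cap M^{<c})$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{fixed}, we can apply Lemma \ref{normalform} to $Y=M^\xi$. In the resulting coordinates
\[
f=c+h(p)+|x|^2-|y|^2,\qquad h=f|_B-c.
\]
Choose a compact neighborhood $B_0$ of $C$ in $B$ with $h>0$ on $B_0\setminus C$. For small $\epsilon>0$ the set $B_\epsilon=\{p\in B_0: h(p)<\epsilon\}$ misses the boundary of $B_0$, so it is open. The open sets
\[
V=\{p\in B_\epsilon,\ \ h(p)+|x|^2<\epsilon,\ \ |y|^2<2\epsilon\}
\]
shrink to $C$ as $\epsilon\to0$. A critical point in $V$ has $x=y=0$, which gives 1). For 2), take a bump function of $h+|x|^2+|y|^2$.

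The set $V\cap M^{<c}$ is cut out of $V$ by $|y|^2>h+|x|^2$, so $y\ne0$ on it. Consider the equivariant homotopy
\[
(p,x,y)\longmapsto\bigl(p,\ (1-t)x,\ (1-t)y+t\sqrt\epsilon\,y/|y|\bigr).
\]
It stays in $V\cap M^{<c}$, because the squared length of the last entry lies between $|y|^2$ and $\epsilon$, and both exceed $h+|x|^2$. It fixes $p$, and it ends in the sphere bundle $S=\{x=0,\ |y|^2=\epsilon\}$ over $B_\epsilon$. By \eqref{homotopy} and Proposition \ref{sphere}, every class on $V\cap M^{<c}$ is therefore pulled back from $B_\epsilon$ by $(p,x,y)\mapsto p$. This projection is defined on all of $V$, which gives 3).
\end{proof}

By a \emph{primitive} of $\alpha$ on an open set $U$ we mean a solution $\sigma\in\Omega_\g(U)$ of $\dg\sigma=\alpha$. Two primitives are \emph{equivalent} if their difference is exact.

\begin{theorem}\label{continuation}
Let $f$ be admissible, and let $\alpha\in\Omega_\g(M)$ be closed, and exact on a neighborhood of $\Crit(f)$. Then for every $a\in\R$, each primitive of $\alpha$ on $M^{<a}$ is equivalent to the restriction of a primitive on $M$.
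\end{theorem}

\begin{proof}
Let $c\in\R$, and let $\sigma$ be a primitive on $U=M^{<c}$. In two steps we continue its equivalence class to $M^{<c'}$ for some $c'>c$.

\emph{Step 1: across the critical points.} By 1) of Lemma \ref{local}, the pieces at level $c$ are open in the compact set $\Crit(f)\cap f^{-1}(c)$, so there are finitely many. Choose disjoint neighborhoods of them as in that lemma, so small that $\alpha=\dg\tau$ on their union $V$. Let $\chi$ be the sum of the cutoff functions, and let $V'$ be the interior of $\{\chi=1\}$. (If $c$ is a regular value, $V$ and $V'$ are empty.) By 3),
\[
\sigma-\tau=\eta+\dg\gamma\quad\text{on }U\cap V,
\]
where $\eta$ is closed and defined on all of $V$. Extend $\chi\gamma$ by zero to $U$. The primitives $\sigma-\dg(\chi\gamma)$ on $U$ and $\tau+\eta$ on $V'$ agree on the overlap. They define a primitive $\tilde\sigma$ on $W=U\cup V'$.

\emph{Step 2: across the rest of the level.} Let $\varphi_t$ be the flow of $-\rho(f)\nabla f$, where $\rho\ge0$ has compact support and $\rho(c)>0$. For $t>0$ it maps $U$ and the regular points of $f^{-1}(c)$ into $U$, and it fixes the critical points. So the open set $\varphi_1^{-1}(W)$ contains $M^{\le c}$. By properness it contains $M^{<c'}$ for some $c'>c$. With $K$ as in \eqref{homotopy}, the form
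\[
\sigma'=\varphi_1^*\tilde\sigma-K\alpha
\]
is a primitive of $\alpha$ on $M^{<c'}$. Since $\varphi_t(U)\subset U$, formula \eqref{homotopy} also gives $\sigma'=\tilde\sigma+\dg K\tilde\sigma$ on $U$. Thus $\sigma'|_U$ is equivalent to $\sigma$.

\emph{Step 3: passing to the limit.} Consider the pairs $(c,[\sigma])$ with $c\le\infty$ and $[\sigma]$ an equivalence class of primitives on $M^{<c}$, ordered by restriction. We claim that every nonempty chain has an upper bound. A chain with no largest element has a cofinal sequence $(c_k,[\sigma_k])$ with $c_k$ increasing strictly to some $c\le\infty$. For $k=2,3,\dots$ in turn, write $\sigma_{k+1}-\sigma_k=\dg\gamma_k$ on $M^{<c_k}$, and replace $\sigma_{k+1}$ by the equivalent primitive $\sigma_{k+1}-\dg(\rho_k(f)\gamma_k)$. Here $\rho_k=1$ on $(-\infty,c_{k-1}]$ and $\rho_k=0$ near $[c_k,\infty)$. Now $\sigma_{k+1}=\sigma_k$ on $M^{<c_{k-1}}$. So the forms $\sigma_{k+1}|_{M^{<c_k}}$ glue to a primitive on $M^{<c}$, whose class restricts to every $[\sigma_k]$. This proves the claim.

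By Zorn's lemma, the given pair lies below a maximal one. By Steps 1 and 2, a maximal pair has $c=\infty$.
\end{proof}

\begin{corollary}\label{package}
Let $f$ be admissible.
\begin{itemize}
\item[a)] If $f\ge0$ and $Z=f^{-1}(0)$ is an invariant submanifold, then $H_\g(M)\to H_\g(Z)$ is surjective.
\item[b)] If $X=\Crit(f)$ is an invariant submanifold, then $H_\g(M)\to H_\g(X)$ is injective.
\end{itemize}
\end{corollary}

\begin{proof}
a) Pull a closed form on $Z$ back to the tubular neighborhood of Lemma \ref{geometry}, which contains $M^{<a}$ for some $a>0$. Apply Theorem \ref{continuation} with $\alpha=0$.

b) If a closed form $\alpha$ is exact on $X$, then it is exact on a tubular neighborhood of $X$, by \eqref{homotopy} for the radial homotopy. Apply Theorem \ref{continuation} with $a<\inf f$, starting from the zero form on the empty set.
\end{proof}

\begin{corollary}\label{abstract}
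Let $f$ be a proper invariant Morse--Bott function with $\Crit(f)=M^\xi$ for some $\xi\in\g$.
\begin{itemize}
\item[a)] If $0$ is a regular value, then $H_\g(M)\to H_\g(f^{-1}(0))$ is surjective.
\item[b)] If $f$ is bounded below, then $H_\g(M)\to H_\g(M^\xi)$ is injective.
\end{itemize}
\end{corollary}

\begin{proof}
Since $f$ is locally constant on $M^\xi$, the compact sets $M^\xi\cap f^{-1}(c)$ are open in $M^\xi$. In case b), the nonempty ones are pieces that make $f$ admissible. In case a), we have $c\neq0$ and $\Hess(f^2)=2c\Hess f$ along them. So $f^2$ is admissible, with these pieces and the further piece $f^{-1}(0)$, if nonempty, for the element $0\in\g$. Apply Corollary \ref{package}.
\end{proof}

\section{Hamiltonian actions on transversely symplectic foliations}\label{hamiltonian}

Let $\omega$ be a closed $2$-form with kernel $T\F$. It descends to a symplectic form on each local quotient. A moment map is an invariant map $\mu:M\to\g^*$ with $d\mu^\xi=\iota(\xi)\omega$ for all $\xi\in\g$. The following computation is the usual one; compare \cite{At82}.

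\begin{lemma}\label{component}
Each $\mu^\xi$ is a Morse--Bott function with critical set $M^\xi$.
\end{lemma}

\begin{proof}
In a local quotient $\omega$ is nondegenerate, so $d\mu^\xi$ and $\xi$ have the same zeros. Differentiating $d\mu^\xi=\iota(\xi)\omega$ at a zero $p$ gives $\Hess_p\mu^\xi(v,w)=\omega(L_pv,w)$. The kernel of this form is $\ker L_p$, which by Lemma \ref{fixed} is the tangent space of the zero set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surj}]
Identify $\g^*$ with $\g$ by an inner product. By Corollary \ref{package} a), it suffices to show that the proper function $f=|\mu|^2$ is admissible. For every $\beta\in\g$,
\begin{equation}\label{square}
f=2\mu^\beta-|\beta|^2+|\mu-\beta|^2.
\end{equation}
Taking $\beta=\mu(p)$ gives $df_p=2\,d\mu^\beta_p$. Hence $\Crit(f)$ is the disjoint union of the compact sets $C_\beta=M^\beta\cap\mu^{-1}(\beta)$. We check Definition \ref{admissible} for a nonempty $C_\beta$, with $\xi=\beta$ and $c=|\beta|^2$.

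On $M^\beta$ the function $\mu^\beta$ is locally constant, so it equals $|\beta|^2$ near $C_\beta$. There \eqref{square} reads $f=c+|\mu-\beta|^2$, which gives i).

At $p\in C_\beta$, \eqref{square} gives $\Hess_pf(v,v)=2\Hess_p\mu^\beta(v,v)+2|d\mu_p(v)|^2$. On $N_pM^\beta$ the first term is nondegenerate by Lemma \ref{component}, and the second vanishes by Lemma \ref{fixed} b). This gives ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
By Lemma \ref{component}, Corollary \ref{abstract} b) applies to $f=\mu^\xi$.
\end{proof}

\begin{remark}
Properness cannot simply be dropped from Theorem \ref{surj}. Foliate $T^*S^1\times\R^2$ by points, and let $\g=\R$ rotate $S^1$, so that $\mu$ is the cotangent coordinate. Remove the set where both $\mu$ and the first coordinate of $\R^2$ vanish. What remains is connected, but its zero level has two components, so surjectivity fails in degree $0$.
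\end{remark}

\end{document}
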